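\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remarks}
 {\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}
 {\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\cal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{THE AVERAGE COMPLEXITY OF ZERO FINDING UNDER GAUSSIAN MEASURES,
UP TO AN ADDITIVE CONSTANT}

\begin{abstract}
The average number of evaluations needed to locate a zero of a random function
on $[0,1]$ to within $\eps$ is determined up to a bounded additive term. For a
Gaussian measure of smoothness $r+\theta$, where $r\ge1$ is an integer and
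$0<\theta\le1$, this number is $\log\log(1/\eps)/\log\beta+O(1)$, where $\beta$
is the positive root of $\beta^{r+1}=\beta^r+\cdots+\beta+\theta$. The upper bound
is attained by safeguarded inverse interpolation, which uses only function
values. The lower bound holds for all adaptively chosen continuous linear
functionals and all stopping rules. The case $\theta=1/2$ includes the
conditional $r$-fold Wiener measure and closes the gap between the bounds
obtained by Novak, Ritter and Wo\'zniakowski in 1995.

\vspace{2mm}
\noindent Keywords: adaptive stopping; average case complexity; Gaussian measure;
inverse interpolation; Mat\'ern process; $r$-fold Wiener measure; zero finding

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 65H05; 65Y20.
Secondary 60G15; 68Q25
\end{abstract}

\section{Introduction and main results}\label{intro}

Zero finding is the problem of solving $f(x)=0$ approximately, from finitely many
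evaluations of a function $f:[0,1]\to\R$ with $f(0)<0<f(1)$. In the worst case
bisection is optimal, even for smooth functions and arbitrary linear information
\cite{sikorski}, so about $\log_2(1/\eps)$ evaluations are needed for accuracy
$\eps$. The methods used in practice \cite{brent,busdekker} combine bisection with
interpolation and are usually much faster. This is explained by the average case
theory, for which we refer to \cite{graf,ritter,tww}.

Let $n(\eps)$ denote the smallest expected number of evaluations of a method with
mean error at most $\eps$. For the conditional $r$-fold Wiener measure with
$r\ge2$, Novak, Ritter and Wo\'zniakowski \cite{nrw} proved that
\begin{equation}\label{old}
   \frac{\log\log(1/\eps)}{\log\alpha}-O(1)\ \le\ n(\eps)\ \le\
   \frac{\log\log(1/\eps)}{\log((1+\sqrt5)/2)}+O(1)
   \qquad\mbox{for every }\alpha>r+\tfrac12 .
\end{equation}
Their upper bound comes from a hybrid of the secant method and bisection. The two
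constants in (\ref{old}) differ for every $r$, and their ratio is unbounded as $r$
grows. To our knowledge these have remained the best bounds, and the true constant
has not been known for any $r$. We determine it for a class of Gaussian measures
which contains the one above.

Fix an integer $r\ge1$ and $\theta\in(0,1]$, and put $s:=r+\theta$. Let $\mu$ be a
Gaussian measure on $C^r[0,1]$, not necessarily centered, with Cameron--Martin
space $H$. We make three assumptions.
\begin{itemize}
\item[(A1)] For $\mu$-almost every $f$,
$$
   M(f)\ :=\ \max_{0\le j\le r}\|f^{(j)}\|_\infty+
   \sup_{0<h\le1}\ \sup_{|x-y|\le h}
   \frac{|f^{(r)}(x)-f^{(r)}(y)|}{h^\theta\log(e/h)}\ <\ \infty .
$$
\item[(A2)] There is a constant $c_0$ such that every $g\in C^{r+2}(\R)$ which
vanishes outside a subinterval of $[0,1]$ of length $h$ belongs to $H$ and
satisfies $\|g\|_H\le c_0h^{r+2-s}\|g^{(r+2)}\|_\infty$.
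\item[(A3)] The event $S:=\{f(0)<0<f(1)\}$ has positive $\mu$-measure.
\end{itemize}
Roughly speaking, (A1) says that the paths have smoothness at least $s$, and (A2)
says that their smoothness is nowhere larger. We write $\Prob:=\mu(\,\cdot\,|\,S)$,
and $\E$ for the corresponding expectation. The assumptions hold for the
conditional $r$-fold Wiener measure, with $\theta=1/2$ and $\Prob=\mu$, and for the
Mat\'ern processes of any smoothness $s>1$ (Lemma \ref{examples}).

A {\em method} computes numbers $L_1f,L_2f,\ldots$, where $L_m$ is a continuous
linear functional on $C^r[0,1]$ which depends measurably on
$L_1f,\ldots,L_{m-1}f$. Values of $f$ and of its first $r$ derivatives are special
cases. Let $\F_m$ be the $\sigma$-algebra generated by $L_1f,\ldots,L_mf$. The
method stops at an $(\F_m)$-stopping time $N$ and returns an $\F_N$-measurable
point $\hat x\in[0,1]$. Its error is measured either by the root error
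$\dist(\hat x,f^{-1}(0))$ or by the residual $|f(\hat x)|$.

Let $\beta$ be the unique positive solution of
\begin{equation}\label{beta}
   \beta^{r+1}\ =\ \beta^r+\cdots+\beta+\theta .
\end{equation}
Then $1<\beta<2$. For $0<\eps\le1/e$ define
$$
   \ell\ :=\ \ell(\eps)\ :=\ \frac{\log\log(1/\eps)}{\log\beta}.
$$
Throughout, $c$ and $C$ denote positive constants which depend only on $\mu$, $r$
and $\theta$ and which may change from line to line.

\begin{theorem}\label{main}
Assume (A1)--(A3) and let $0<\eps\le1/e$.

(a) The method of Section \ref{method} uses only function values. For every
continuous $f$ with $f(0)<0<f(1)$ it stops, with root error and residual both at
most $\eps$. It satisfies
$$
   \E(N)\le\ell+C\qquad\mbox{and}\qquad
   \Prob(N>\ell+t)\le Ce^{-c\sqrt t},\quad t\ge0.
$$

(b) Every method with
$\E\big(\min\{\dist(\hat x,f^{-1}(0)),|f(\hat x)|\}\big)\le\eps$ satisfies
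$$
   \E(N)\ge\ell-C\qquad\mbox{and}\qquad
   \Prob(N\le\ell-t)\le C\exp(-c\beta^t),\quad t\ge0.
$$
In particular, for either error criterion,
$n(\eps)=\log\log(1/\eps)/\log\beta+O(1)$ as $\eps\to0$.
\end{theorem}

Part (b) is deduced from the following bound for a fixed number of evaluations.

\begin{theorem}\label{fixed}
Assume (A1)--(A3). For every method, every $n\ge0$ and every $\F_n$-measurable
point $\xi\in[0,1]$,
$$
   \mu\big(|f(\xi)|\le\exp(-K\beta^n)\big)\ \le\ Ce^{-cK},\qquad K\ge0.
$$
\end{theorem}

\begin{remarks}
1. For the $r$-fold Wiener measure, $\beta\approx1.366$, $1.740$, $1.886$ for
$r=1,2,3$, and $\beta\to2$ as $r\to\infty$. Thus, for all $r\ge2$, neither constant
in (\ref{old}) is sharp. For $r=2$, for example, (\ref{old}) places the coefficient
of $\log\log(1/\eps)$ between $1.09$ and $2.08$, and its true value is
$1.805\ldots$. The case $r=1$ is not covered by \cite{nrw}.

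2. Compared with function values, derivatives and general linear functionals save
only a bounded number of evaluations on average. The same holds for randomization,
since Theorem \ref{fixed} can be applied conditionally on the random seed.

3. The method in part (a) depends on $\mu$ only through $r$. It needs $O(r^2)$
arithmetic operations and comparisons per evaluation.
\end{remarks}

Equation (\ref{beta}) has a simple interpretation. Suppose that the zero is known
to within $h_m$ after $m$ evaluations. The next node then lies at a distance of
about $h_m$ from the zero, and the error of interpolation at the last $r+1$ nodes
suggests that
\begin{equation}\label{recursion}
   h_{m+r+1}\ \approx\ h_m^\theta\,h_{m+1}\cdots h_{m+r}.
\end{equation}
So $\log(1/h_m)$ follows a linear recursion with dominant root $\beta$. For smooth
functions this computation of the order of inverse interpolation is classical
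\cite{traub}. The main work is to show that no other information does better than
(\ref{recursion}) on a typical path.

The corresponding barriers for analytic functions, where the order per evaluation
is $2$, go back to Brent, Winograd and Wolfe \cite{bww} and to the conjecture of
Kung and Traub \cite{kungtraub}. That conjecture was recently proved by Colbrook
\cite{colbrook}, by means of a localization property of polynomial Wronskians. Our
Lemma \ref{poly} is a tool of the same kind, and we prove it by the classical device
of repeated division and differentiation \cite{polya}. The barriers just mentioned
concern the worst case and allow the function to be constructed against the method.
Here the function is random and has finite smoothness, and we have to show that its
zeros avoid the exceptional points created by the method.

The remaining sections are arranged as follows. Section \ref{method} defines the
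interpolation method and bounds its cost for each individual function (Lemma
\ref{cost}). Section \ref{variance} shows that the conditional standard deviation
of $f(x)$ obeys the lower bound in (\ref{recursion}) whenever $x$ keeps away from
certain finite sets (Lemma \ref{sigma}). Both theorems are proved in Section
\ref{proofs}. Some elementary Gaussian estimates are deferred to the appendix. We do
not treat systems of equations or measures of smoothness $s\le1$, and we do not know
the finer behavior of the bounded term $n(\eps)-\ell(\eps)$.

\section{The interpolation method}\label{method}

\subsection{Definition of the method}

Let $f$ be continuous with $f(0)<0<f(1)$. Let $I_0:=[0,1]\supset I_1\supset\cdots$
be the intervals produced by bisection, so that $I_k$ has length $2^{-k}$ and
contains a zero of $f$. The method runs through stages $k=0,1,\ldots$, and $I_k$ is
computed at the start of stage $k$. A stage has two parts.

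\begin{itemize}
\item[(i)] Evaluate $f$ at $r+1$ equidistant points of $I_k$. Label them
$x_0,\ldots,x_r$ so that the values $y_i:=f(x_i)$ satisfy
$|y_0|\ge\cdots\ge|y_r|$. If $2^{-k}\le\eps$ and $|y_r|\le\eps$, stop and return
$x_r$.

\item[(ii)] For $j=r,r+1,\ldots$ proceed as follows.

If $|y_j|\le\eps^2$, perform the {\em sign test}: evaluate $f$ at the endpoints of
$[x_j-\eps,x_j+\eps]\cap[0,1]$. If the product of the two values is at most $0$,
stop and return $x_j$. Otherwise abandon the stage.

If $|y_j|>\eps^2$, let $p$ be the polynomial of degree at most $r$ with
$p(y_i)=x_i$ for $j-r\le i\le j$. Put $x_{j+1}:=p(0)$ and $y_{j+1}:=f(x_{j+1})$.
Abandon the stage if $y_{j-r},\ldots,y_j$ are not distinct, if
$x_{j+1}\notin[0,1]$, or if one of the inequalities
\begin{equation}\label{tests}
   |y_{j+1}|\le\tfrac12|y_j|,\qquad |x_{j+1}-x_j|\le|y_j|^{1/2}
\end{equation}
fails. Otherwise accept $x_{j+1}$ and continue.
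\end{itemize}

Every stage is finite by the first inequality in (\ref{tests}). There are only
finitely many stages, because the intervals $I_k$ shrink to a zero of $f$, so that
the stopping condition in (i) eventually holds. Both ways of stopping guarantee that
the root error and the residual are at most $\eps$.

\subsection{The number of evaluations}

For $f\in C^r[0,1]$ define
$$
   \gamma(f):=\min\Big\{|f(0)|,\,|f(1)|,\,\min_{x}\max\{|f(x)|,|f'(x)|\}\Big\},
   \qquad \kappa:=\max\{2,\,M(f),\,1/\gamma(f)\}.
$$
In this subsection $f$ is fixed, $f(0)<0<f(1)$ and $\kappa<\infty$. All constants
depend only on $r$ and $\theta$. Since $\kappa\ge2$, constant factors can be absorbed
into powers of $\kappa$. We put $\delta:=\kappa^{-B}$, where $B$ is a sufficiently
large constant. The constants $B_0,B_1,B_2$ below do not depend on $B$.

\begin{lemma}\label{local}
Let $x^*\in[0,1]$ satisfy $|f(x^*)|\le\delta$. Then there is an interval $T$ with
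$[x^*-\delta,x^*+\delta]\subseteq T\subseteq[0,1]$ on which $|f'|\ge1/(2\kappa)$,
and which has the following property. Let $x_0,\ldots,x_r\in T$ be distinct points
whose values $y_i:=f(x_i)$ satisfy $\delta\ge|y_0|\ge\cdots\ge|y_r|>0$, and let $p$
be the polynomial of degree at most $r$ with $p(y_i)=x_i$. Then $x:=p(0)$ lies in
$T$,
\begin{equation}\label{step}
   |f(x)|\ \le\ \kappa^{B_1}\,|y_0|^\theta\log(e/|y_0|)\,|y_1|\cdots|y_r|,
\end{equation}
and moreover $|f(x)|\le|y_r|/2$ and $|x-x_r|\le|y_r|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/(2\kappa)$. By the definition of $\kappa$ we then have
$|f'(x^*)|\ge1/\kappa$, and $x^*$ has distance at least $1/(2\kappa^2)$ from
$\{0,1\}$. Moreover, $|f'(x)-f'(y)|\le C\kappa|x-y|^{\theta/2}$. Hence, for a
suitable $B_0$, the interval $T:=[x^*-\kappa^{-B_0},x^*+\kappa^{-B_0}]$ is contained
in $[0,1]$, and $|f'|\ge1/(2\kappa)$ on $T$. For $B\ge B_0+3$ it follows that
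$f(T)\supseteq[-\delta,\delta]$, and that $T$ contains the $\delta$-neighborhoods of
$x^*$ and of the zero $z$ of $f$ in $T$.

Let $\varphi$ be the inverse of the restriction of $f$ to $T$, and let $h:=|y_0|$.
The interval $\varphi([-h,h])$ has length at most $4\kappa h\le1$. On it, each of
$f',\ldots,f^{(r)}$ has oscillation at most $4\kappa^2h^\theta\log(e/h)$. The function
$\varphi^{(r)}\circ f$ is a fixed polynomial in $f',\ldots,f^{(r)}$ divided by
$(f')^{2r-1}$. Therefore, for a suitable $B_1$, the oscillation of $\varphi^{(r)}$ on
$[-h,h]$ is at most $\kappa^{B_1-1}h^\theta\log(e/h)$. In terms of divided
differences,
$$
   |z-p(0)|\ =\ \big|\varphi[y_0,\ldots,y_r,0]\big|\prod_{i=0}^r|y_i|
   \ =\ \big|\varphi[y_0,\ldots,y_r]-\varphi[y_1,\ldots,y_r,0]\big|\prod_{i=1}^r|y_i| .
$$
Each of the last two divided differences is a value of $\varphi^{(r)}/r!$ on
$[-h,h]$. Thus
$$
   |z-x|\ \le\ \kappa^{B_1-1}h^\theta\log(e/h)\,|y_1|\cdots|y_r| .
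$$
For large $B$ the right hand side is at most $|y_r|/(2\kappa)$. Hence $x\in T$, and
$|f(x)|\le\kappa|x-z|$ gives both (\ref{step}) and $|f(x)|\le|y_r|/2$. Finally,
$|x-x_r|\le|x-z|+2\kappa|y_r|\le3\kappa|y_r|\le|y_r|^{1/2}$ for large $B$.
\end{proof}

\begin{lemma}\label{cost}
The method uses $N\le\ell(\eps)+C(\log\kappa)^2$ evaluations.
\end{lemma}

\begin{proof}
In every stage, as long as the nodes are accepted, $|y_j|$ is non-increasing and
\begin{equation}\label{halving}
   |y_j|\le2^{r-j}\kappa,\qquad |x_{j+1}-x_j|\le(2^{r-j}\kappa)^{1/2},\qquad j\ge r.
\end{equation}
Suppose first that $\eps>\delta$. A stage with $2^{-k}\le\eps/\kappa$ stops in (i), so
there are $O(\log\kappa)$ stages. By (\ref{halving}) each of them uses
$O(\log(\kappa/\eps^2))=O(\log\kappa)$ evaluations, and the assertion follows.

Now let $\eps\le\delta$. Then every sign test succeeds. Indeed, Lemma \ref{local} with
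$x^*:=x_j$ shows that $f$ is monotone on $[x_j-\eps,x_j+\eps]\subseteq[0,1]$ and that
$|f(x_j\pm\eps)-y_j|\ge\eps/(2\kappa)\ge\eps^2\ge|y_j|$.

Call a stage {\em settled} at the index $j\ge r$ if $x_{j-r},\ldots,x_j$ are initial
or accepted nodes, they lie within distance $\delta$ of $x_{j-r}$, and
$|y_{j-r}|\le\delta$. These nodes are distinct, since the initial nodes are distinct
and each accepted node strictly decreases $|y_j|$. By Lemma \ref{local} with
$x^*:=x_{j-r}$ and induction, all later nodes of a settled stage lie in $T$ and are
accepted. So a settled stage is the last one. A stage with $2^{-k}\le\delta/\kappa$
is settled at the index $r$. By (\ref{halving}), every stage ends or becomes settled
after $O(\log\kappa)$ evaluations. Hence, after $O((\log\kappa)^2)$ evaluations in
total, the method has stopped or is in a settled stage.

In the latter case shift the indices so that the stage is settled at the index $r$,
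and put $u_j:=\log(1/|y_j|)$. Then $u_0,\ldots,u_r\ge B\log\kappa$. By (\ref{step}),
until the sign test is reached,
\begin{equation}\label{urec}
   u_{j+1}\ \ge\ u_j+\cdots+u_{j-r+1}+F(u_{j-r})-B_1\log\kappa,\qquad j\ge r,
\end{equation}
where $F(u):=\theta u-\log(1+u)$ is increasing on $[1/\theta,\infty)$. We compare
$u_j$ with
$$
   v_j:=\beta^j+X_j,\qquad X_j:=B_2(j+d)\log\kappa,\qquad d:=\frac{2(sr+1)}{s-1}.
$$
By (\ref{beta}), for $j\ge r$,
$$
   v_j+\cdots+v_{j-r+1}+\theta v_{j-r}-v_{j+1}
   \ \ge\ B_2\big((s-1)(j+d)-sr-1\big)\log\kappa\ \ge\ \frac{s-1}{2}X_j .
$$
Also $\log(1+v_{j-r})\le j+\log(2+X_j)$. Choose $B_2$ so large that, for all
$j\ge0$ and $\kappa\ge2$, we have $v_j\ge1/\theta$ and
$\frac{s-1}2X_j\ge B_1\log\kappa+j+\log(2+X_j)$. Then $(v_j)$ satisfies (\ref{urec})
with the inequality reversed. For large $B$ we have $u_j\ge v_j$ for $j\le r$, and by
induction $u_j\ge v_j\ge\beta^j$ as long as the stage continues. The sign test is
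therefore reached at the latest when $j\ge r$ and $\beta^j\ge2\log(1/\eps)$. This
takes at most $\ell+C$ further evaluations.
\end{proof}

\section{Variance calculations}\label{variance}

In this section we fix an arbitrary method and work under $\mu$. After the method has
stopped we put $L_m:=0$, so that $L_m$ is defined and $\F_{m-1}$-measurable for all
$m\ge1$. Conditioning a Gaussian measure on the value of a continuous linear
functional gives a Gaussian measure, whose Cameron--Martin space is the kernel of that
functional in the original Cameron--Martin space. By induction on $m$ this yields the
following standard fact \cite[Chapter 6]{tww}. If $\xi\in[0,1]$ is
$\F_m$-measurable, then, given $\F_m$, the variable $f(\xi)$ is normal with standard
deviation $\sigma_m(\xi)$, where
\begin{equation}\label{defsigma}
   \sigma_m(x)\ :=\ \sup\{|g(x)|:\ g\in H,\ \|g\|_H\le1,\ L_1g=\cdots=L_mg=0\}.
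\end{equation}
Since $H$ embeds continuously into $C^r[0,1]$, there is a constant $c_1$ such that
\begin{equation}\label{lip}
   |\sigma_m(x)-\sigma_m(y)|\ \le\ c_1|x-y|,\qquad m\ge0,\ x,y\in[0,1].
\end{equation}

We shall bound (\ref{defsigma}) from below by testing with piecewise polynomials. The
next lemma says that, away from a finite set, the members of a $k$-dimensional space
of polynomials grow no faster than polynomials of degree $k-1$. For a given point
$x\in\R$ we write $\|g\|_\rho:=\max\{|g(z)|:z\in\C,\ |z-x|\le\rho\}$. In particular
$\|g\|_0=|g(x)|$.

\begin{lemma}\label{poly}
Let $k,D\ge1$, and let $U$ be a $k$-dimensional space of real polynomials of degree at
most $D$. There is a set $R(U)\subset\C$ with at most $(2^k-1)D$ elements such that,
for all $x\in\R$, all $g\in U$ and all $0<\rho'\le\rho\le\dist(x,R(U))/(2^kD)$,
\begin{equation}\label{growth}
   \|g\|_\rho\ \le\ C_k\,(\rho/\rho')^{k-1}\,\|g\|_{\rho'} .
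\end{equation}
The constant $C_k$ depends only on $k$. For $k=1$ we have $\|g\|_\rho\le2|g(x)|$.
\end{lemma}

\begin{proof}
Pick $g_1\in U\setminus\{0\}$ and include its zeros in $R(U)$. They then have distance
at least $2D\rho$ from $x$. Factorizing $g_1$, we obtain
$$
   \frac12\ \le\ \Big(1-\frac1{2D}\Big)^D\ \le\ \Big|\frac{g_1(z)}{g_1(x)}\Big|
   \ \le\ \Big(1+\frac1{2D}\Big)^D\ \le\ 2,\qquad |z-x|\le\rho .
$$
This settles the case $k=1$. For $k\ge2$ we use induction. The space
$U':=\{g'g_1-gg_1':g\in U\}$ has dimension $k-1$ and consists of polynomials of degree
at most $2D$. Let $R(U)$ consist of the zeros of $g_1$ and the elements of $R(U')$.
It has at most $D+(2^{k-1}-1)2D=(2^k-1)D$ elements, and the condition on $\rho$ for
$U$ implies the one for $U'$.

After multiplying $g_1$ by a constant we may assume that $g_1(x)=1$. Let $g\in U$ and
$u:=g/g_1$. Then $u'=w/g_1^2$ with $w\in U'$. The induction hypothesis and Cauchy's
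estimate give
$$
   \|u'\|_\rho\ \le\ 16\,C_{k-1}\Big(\frac{2\rho}{\rho'}\Big)^{k-2}\|u'\|_{\rho'/2}
   \ \le\ 16\,C_{k-1}\Big(\frac{2\rho}{\rho'}\Big)^{k-2}\frac2{\rho'}\,\|u\|_{\rho'} .
$$
Consequently
$$
   \|u\|_\rho\ \le\ |u(x)|+\rho\|u'\|_\rho
   \ \le\ (1+2^{k+3}C_{k-1})(\rho/\rho')^{k-1}\|u\|_{\rho'} .
$$
Since $\|g\|_\rho\le2\|u\|_\rho$ and $\|u\|_{\rho'}\le2\|g\|_{\rho'}$, this proves
(\ref{growth}).
\end{proof}

The following lemma is the rigorous form of the lower bound in (\ref{recursion}). It
is important that the $i$-th exceptional set is already known at time $m+i$. We put
$D_m:=m+3r+7$.

\begin{lemma}\label{sigma}
Let $m\ge0$ and let $J\subseteq[0,1]$ be a closed interval of length $h_0>0$. There
are random sets $R_0(J,m),\ldots,R_r(J,m)\subset\C$, each with at most $2^{r+1}D_m$
elements, such that $R_i(J,m)$ is $\F_{m+i}$-measurable and the following holds. If
$x\in J$, $0<\eta\le1$, $h_0\ge h_1\ge\cdots\ge h_r>0$ and
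$$
   \dist(x,R_i(J,m))\ \ge\ \eta h_i,\qquad 0\le i\le r,
$$
then
\begin{equation}\label{sigmabound}
   \sigma_{m+r+1}(x)\ \ge\ c\,\Big(\frac{\eta}{2^{r+2}D_m}\Big)^{D_m}
   h_0^\theta\,h_1\cdots h_r .
\end{equation}
\end{lemma}

\begin{proof}
Write $J=[a,b]$ and $D:=D_m$. Let $V$ be the space of polynomials
$(y-a)^{r+3}(b-y)^{r+3}q(y)$, where $q$ has degree at most $m+r+1$. It has dimension
$m+r+2$, and its members have degree at most $D$. For $g\in V$ the function $g1_J$
belongs to $C^{r+2}(\R)$, and hence to $H$.

Choose a subspace $U_0\subset V$ of dimension $r+1$ such that $L_j(g1_J)=0$ for all
$g\in U_0$ and $j\le m+1$. For $i=1,\ldots,r$ choose a subspace $U_i\subset U_{i-1}$
of dimension $r+1-i$ such that $L_{m+1+i}(g1_J)=0$ for all $g\in U_i$. Put
$R_i(J,m):=R(U_i)$. We make all choices, including those in Lemma \ref{poly}, by row
reduction with a fixed pivoting rule. Then $R_i(J,m)$ is a measurable function of the
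restrictions of $L_1,\ldots,L_{m+1+i}$ to $\{g1_J:g\in V\}$, and so it is
$\F_{m+i}$-measurable.

Let $g\in U_r\setminus\{0\}$, $\tau:=\eta/(2^{r+1}D)$ and $\rho_i:=\tau h_i$. As $g$
belongs to every $U_i$, Lemma \ref{poly} gives
$$
   \|g\|_{\rho_i}\le C(h_i/h_{i+1})^{r-i}\|g\|_{\rho_{i+1}},\quad 0\le i<r,
   \qquad\mbox{and}\qquad \|g\|_{\rho_r}\le2|g(x)| .
$$
Since $g$ has degree at most $D$, the maximum principle applied to $g(z)/(z-x)^D$
outside the disc of radius $\rho_0$ shows that
$\|g\|_{2h_0}\le(2/\tau)^D\|g\|_{\rho_0}$. Multiplying these inequalities, we get
$$
   \|g\|_{2h_0}\ \le\ C\,(2/\tau)^D\,\frac{h_0^r}{h_1\cdots h_r}\,|g(x)| .
$$
By Cauchy's estimate, $|g^{(r+2)}|\le(r+2)!\,h_0^{-r-2}\|g\|_{2h_0}$ on $J$. So (A2)
yields $\|g1_J\|_H\le Ch_0^{-s}\|g\|_{2h_0}$. The nonzero function $g1_J$ is
annihilated by $L_1,\ldots,L_{m+r+1}$. Hence
$\sigma_{m+r+1}(x)\ge|g(x)|/\|g1_J\|_H$, which is (\ref{sigmabound}) because
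$s-r=\theta$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fixed}}\label{proofs}

By (A1) and Fernique's theorem \cite[Theorem 2.8.5]{bogachev},
\begin{equation}\label{fernique}
   \mu(M(f)>t)\ \le\ Ce^{-ct^2},\qquad t\ge0 .
\end{equation}
We also use throughout that $\Prob\le C\mu$, which holds by (A3). Step 1 proves the
upper bound. Steps 2 to 4 establish Theorem \ref{fixed}, and Step 5 passes from a
fixed number of evaluations to arbitrary stopping rules.

\vspace{2mm}
\noindent{\bf Step 1.} (Proof of Theorem \ref{main} (a))
The error guarantees were checked in Section \ref{method}. By Lemma \ref{cost} and
Lemma \ref{smallball} (c),
$$
   \Prob(N>\ell+t)\ \le\ \Prob\big(\kappa>e^{c\sqrt t}\big)\ \le\ Ce^{-c\sqrt t}.
$$
Integration over $t$ gives $\E(N)\le\ell+C$.

\vspace{2mm}
\noindent{\bf Step 2.} (Choice of the scales)
Inserting $r$ zero functionals at the beginning of a method replaces $n$ by $n+r$,
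which affects only the constants in Theorem \ref{fixed}. So we may assume that
$L_1=\cdots=L_r=0$ and $n\ge r$. Let $K$ be an integer which exceeds a sufficiently
large constant, and put $\eta_m:=2^{-K-m}$. There is a constant $A>0$ such that, with
$c$ as in (\ref{sigmabound}),
$$
   c\,\Big(\frac{\eta_{m+r}}{2^{r+2}D_m}\Big)^{D_m}\ \ge\ 2^{-A(m+1)(K+m)},
   \qquad m\ge0 .
$$
Define $h_m:=2^{-a_m}$, where $a_0=\cdots=a_r:=\lceil3sK\rceil$ and
\begin{equation}\label{arec}
   a_{m+r+1}\ :=\ \big\lceil\theta a_m+a_{m+1}+\cdots+a_{m+r}+A(m+1)(K+m)\big\rceil,
   \qquad m\ge0 .
\end{equation}
The sequence $(a_m)$ is non-decreasing. By (\ref{beta}), the numbers
$b_m:=a_m\beta^{-m}$ satisfy
$$
   b_{m+r+1}\ \le\ \max\{b_m,\ldots,b_{m+r}\}+CK(m+1)^2\beta^{-m}.
$$
The last term is summable in $m$, so
\begin{equation}\label{abound}
   a_m\ \le\ CK\beta^m,\qquad m\ge0 .
\end{equation}

Define the random set $Z$ and the event $G$ by
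$$
   Z:=\{x\in[0,1]:|f(x)|\le\eta_nh_n\},\qquad
   G:=\big\{M(f)\le\sqrt K,\ \min\{|f(0)|,|f(1)|\}\ge2^{1-K}\big\}.
$$
By (\ref{fernique}) and Lemma \ref{smallball} (b) we have $\mu(G^c)\le Ce^{-cK}$. On
$G$, every $x\in Z$ has distance at least $2^{-K}/\sqrt K\ge2^{-2K}$ from $\{0,1\}$.
Lemma \ref{smallball} (a) then gives $\sigma_0(x)\ge c\,2^{-2sK}\ge h_0$. Since
$\sigma_0=\cdots=\sigma_r$, it follows that on $G$
\begin{equation}\label{start}
   \sigma_m(x)\ \ge\ h_m,\qquad x\in Z,\ 0\le m\le r .
\end{equation}

\vspace{2mm}
\noindent{\bf Step 3.} (The set $Z$ avoids the exceptional sets)
Let ${\cal J}_m$ be the family of the $1/h_m$ closed dyadic subintervals of $[0,1]$ of
length $h_m$. Fix $0\le m<n$. For $J\in{\cal J}_m$ and $0\le i\le\min\{r,m\}$ let
$J^{(i)}$ be the member of ${\cal J}_{m-i}$ which contains $J$, and put
$$
   R_m^*(J)\ :=\ \bigcup_{i=0}^{\min\{r,m\}}R_i(J^{(i)},m-i).
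$$
By Lemma \ref{sigma} this set is $\F_m$-measurable and has at most
$q_m:=(r+1)2^{r+1}D_m$ elements. For each element take the nearest point of $J$.
Adding copies of the left endpoint of $J$ if necessary, we obtain $\F_m$-measurable
points $\xi_{J,1},\ldots,\xi_{J,q_m}\in J$. Define
$$
   E_m\ :=\ \bigcup_{J\in{\cal J}_m}\bigcup_{j=1}^{q_m}
   \Big\{|f(\xi_{J,j})|\le2\sqrt K\eta_mh_m,\ \ \sigma_m(\xi_{J,j})\ge h_m/2\Big\}.
$$
We claim that on $G\setminus E_m$, for all $J\in{\cal J}_m$,
\begin{equation}\label{avoid}
   x\in J\cap Z\ \mbox{ and }\ \sigma_m(x)\ge h_m\quad\Longrightarrow\quad
   \dist(x,R_m^*(J))\ge\eta_mh_m .
\end{equation}
Otherwise $|x-\xi_{J,j}|<\eta_mh_m$ for some $j$, because the projection onto $J$
does not increase the distance to $x$. Since $\eta_nh_n\le\eta_mh_m$ and
$\|f'\|_\infty\le\sqrt K$, we get $|f(\xi_{J,j})|\le2\sqrt K\eta_mh_m$. By
(\ref{lip}), $\sigma_m(\xi_{J,j})\ge(1-c_1\eta_m)h_m\ge h_m/2$. So $E_m$ occurs, which
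is a contradiction.

To estimate $\mu(E_m)$ we condition on $\F_m$ and apply Lemma \ref{normal} with
$a:=2\sqrt K\eta_mh_m$ and $b:=h_m/2$. This gives
$$
   \mu(E_m)\ \le\ 8\sqrt K\eta_m\sum_{J\in{\cal J}_m}\sum_{j=1}^{q_m}
   \mu\big(|f(\xi_{J,j})|\le h_m/2\big).
$$
Let $x_J$ be the left endpoint of $J$. For every $t>0$ the last probability is at most
$$
   \mu\big(|f(x_J)|\le(1+t)h_m\big)+\mu(M(f)>t)\ \le\ C(1+t)h_m+Ce^{-ct^2},
$$
by Lemma \ref{smallball} (b) and (\ref{fernique}). If $t$ is a large constant multiple
of $\sqrt{a_m}$, this is at most $C\sqrt{a_m}\,h_m$. There are $1/h_m$ intervals $J$,
so (\ref{abound}) yields
$$
   \mu(E_m)\ \le\ C\sqrt K\,\eta_m\,q_m\sqrt{a_m}
   \ \le\ CK2^{-K}(m+1)\big(\sqrt\beta/2\big)^m .
$$
Since $\beta<2$, these bounds are summable in $m$. The event
$G^*:=G\setminus(E_0\cup\cdots\cup E_{n-1})$ therefore satisfies
\begin{equation}\label{good}
   \mu(G^*)\ \ge\ 1-Ce^{-cK}.
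\end{equation}

\vspace{2mm}
\noindent{\bf Step 4.} (Proof of Theorem \ref{fixed})
Suppose that $G^*$ occurs and let $x\in Z$. We show by induction that
$\sigma_j(x)\ge h_j$ for all $j\le n$. For $j\le r$ this is (\ref{start}). Assume that
it holds for all $j\le m+r$, where $m+r<n$. Choose nested intervals
$J_j\in{\cal J}_j$ which contain $x$. For $0\le i\le r$ we have
$R_i(J_m,m)\subseteq R_{m+i}^*(J_{m+i})$. Hence, by (\ref{avoid}),
$$
   \dist(x,R_i(J_m,m))\ \ge\ \eta_{m+i}h_{m+i}\ \ge\ \eta_{m+r}h_{m+i}.
$$
Lemma \ref{sigma}, applied with the scales $h_m,\ldots,h_{m+r}$, and (\ref{arec}) now
give
$$
   \sigma_{m+r+1}(x)\ \ge\ 2^{-A(m+1)(K+m)}\,h_m^\theta\,h_{m+1}\cdots h_{m+r}
   \ \ge\ h_{m+r+1},
$$
which completes the induction.

Let $\xi$ be $\F_n$-measurable. On $G^*$, the inequality $|f(\xi)|\le\eta_nh_n$ means
that $\xi\in Z$, and so it implies $\sigma_n(\xi)\ge h_n$. Using (\ref{good}) and the
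conditional normality of $f(\xi)$, we obtain
$$
   \mu\big(|f(\xi)|\le\eta_nh_n\big)
   \ \le\ Ce^{-cK}+\mu\big(|f(\xi)|\le\eta_nh_n,\ \sigma_n(\xi)\ge h_n\big)
   \ \le\ Ce^{-cK}+\eta_n .
$$
Here $\eta_n\le2^{-K}$, and $\eta_nh_n\ge\exp(-CK\beta^n)$ by (\ref{abound}).
Rescaling $K$ proves Theorem \ref{fixed} for all large $K$. For the remaining $K$ it
holds after enlarging $C$.

\vspace{2mm}
\noindent{\bf Step 5.} (Proof of Theorem \ref{main} (b))
Let $\Delta:=\min\{\dist(\hat x,f^{-1}(0)),|f(\hat x)|\}$ and suppose that
$\E(\Delta)\le\eps$. We have $|f(\hat x)|\le\max\{1,M(f)\}\Delta$. By Markov's
inequality and (\ref{fernique}),
$$
   \Prob\big(|f(\hat x)|>\eps^{1/2}\big)
   \ \le\ \Prob\big(\Delta>\eps^{3/4}\big)+\Prob\big(M(f)>\eps^{-1/4}\big)
   \ \le\ C\eps^{1/4}.
$$
For $t>\ell$ the event $\{N\le\ell-t\}$ is empty. Let $0\le t\le\ell$ and
$n:=\lfloor\ell-t\rfloor$. Put $\xi:=\hat x$ on $\{N\le n\}$ and $\xi:=0$ otherwise.
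Then $\xi$ is $\F_n$-measurable. Since $\log(1/\eps)=\beta^\ell$, we have
$\eps^{1/2}=\exp(-K\beta^n)$ with $K:=\beta^{\ell-n}/2\ge\beta^t/2$, and also
$\eps^{1/4}\le\exp(-\beta^t/4)$. Theorem \ref{fixed} gives
$$
   \Prob(N\le\ell-t)\ \le\ C\eps^{1/4}+C\mu\big(|f(\xi)|\le\eps^{1/2}\big)
   \ \le\ C\exp(-c\beta^t).
$$
Finally, $\E(N)\ge\ell-\int_0^\infty\Prob(N\le\ell-t)\,{\rm d}t\ge\ell-C$.
\hfill$\Box$

\section{Appendix}

Lemmas \ref{normal} and \ref{smallball} provide the Gaussian estimates used in Section
\ref{proofs}. Lemma \ref{examples} verifies (A1)--(A3) for the two families of
measures named in the introduction.

\begin{lemma}\label{normal}
Let $Y$ be normal with arbitrary mean $\nu$ and standard deviation $\sigma$. For
$0<a\le b\le\sigma$, the probability of $\{|Y|\le a\}$ is at most $2a/b$ times the
probability of $\{|Y|\le b\}$.
\end{lemma}

\begin{proof}
The density of $|Y|$ is proportional to $e^{-y^2/(2\sigma^2)}\cosh(\nu y/\sigma^2)$.
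On $[0,\sigma]$ the first factor lies between $1/2$ and $1$. The second factor is
non-decreasing, so its average over $[0,a]$ is at most its average over $[0,b]$.
\end{proof}

\begin{lemma}\label{smallball}
Assume (A1)--(A3). Under $\mu$ the following statements hold.

(a) If $0<t\le x\le1-t$ and $a^2+b^2=1$, then $af(x)+bf'(x)$ has standard deviation at
least $ct^s$.

(b) $\mu(|f(x)|\le t)\le Ct$ for all $x\in[0,1]$ and $t>0$.

(c) $\mu(\kappa>t)\le Ct^{-c}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
(a) Fix a smooth function $\chi$ which is supported in $[-1,1]$ and equals $1$ near
$0$. Put $g(y):=(a+b(y-x))\chi((y-x)/t)$. Then $ag(x)+bg'(x)=1$, and
$\|g\|_H\le Ct^{-s}$ by (A2). The standard deviation in question is the norm of the
functional $g\mapsto ag(x)+bg'(x)$ on $H$, so it is at least $ct^s$.

(b) The mean $\nu(x)$ and the standard deviation $\sigma_0(x)$ of $f(x)$ are continuous
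in $x$. They do not vanish simultaneously, by (a) for $0<x<1$ and by (A3) for
$x\in\{0,1\}$. Hence $\max\{|\nu(x)|,\sigma_0(x)\}\ge c_2$ for a constant $c_2>0$. It
follows that on $[-c_2/2,c_2/2]$ the law of $f(x)$ has a density which is bounded
uniformly in $x$. This proves (b).

(c) In view of (\ref{fernique}) it suffices to show that
$\mu(\gamma(f)\le u)\le Cu^c$ for small $u>0$. Let $a:=\theta/(16s+4)$. By
(\ref{fernique}) and (b), outside an event of measure at most $Cu^a$ we have
$M(f)\le u^{-a}$ and $|f(0)|,|f(1)|\ge3u^a$. Suppose that in addition
$\gamma(f)\le u$. Then $|f(x)|\le u$ and $|f'(x)|\le u$ for some $x$, and this $x$ has
distance at least $2u^{2a}$ from $\{0,1\}$. The nearest point $x'\in u{\mathbb Z}$ has
distance at least $u^{2a}$ from $\{0,1\}$ and satisfies
$$
   |f(x')|\ \le\ 2u^{1-a},\qquad
   |f'(x')|\ \le\ u+u^{\theta-a}\log(e/u)\ \le\ Cu^{\theta/2}.
$$
For a fixed such $x'$, part (a) shows that the density of $(f(x'),f'(x'))$ is bounded
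by $Cu^{-4as}$. There are at most $1/u$ of these grid points, so the total probability
is at most $Cu^{-1}u^{-4as}u^{1-a}u^{\theta/2}=Cu^{\theta/4}$.
\end{proof}

\begin{lemma}\label{examples}
Assumptions (A1)--(A3) hold in the following two cases.

(a) $\theta=1/2$, and $\mu$ is the conditional $r$-fold Wiener measure. This is the law
of $r$-fold integrated Brownian motion with prescribed values of $f^{(j)}(0)$ and
$f^{(j)}(1)$, $0\le j\le r$, where $f(0)<0<f(1)$.

(b) $\mu$ is the law on $[0,1]$ of a stationary Gaussian process whose spectral density
lies between two positive multiples of $(1+\omega^2)^{-s-1/2}$. This includes the
Mat\'ern processes of smoothness $s$.
\end{lemma}

\begin{proof}
(a) The process differs from $r$-fold integrated Brownian motion by a random
polynomial, so (A1) follows from L\'evy's modulus of continuity. The space $H$
consists of the functions $g\in W_2^{r+1}[0,1]$ whose derivatives of orders
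$0,\ldots,r$ vanish at both endpoints, and $\|g\|_H=\|g^{(r+1)}\|_2$. For $g$ as in
(A2) this norm is at most $h^{3/2}\|g^{(r+2)}\|_\infty$. Finally, $\mu(S)=1$.

(b) The spectral representation shows that the increments of $f^{(r)}$ over a distance
$h\le1$ have variance $O(h^{2\theta}\log(e/h))$. Dudley's entropy bound then gives
(A1). The restriction to $[0,1]$ maps $W_2^{s+1/2}(\R)$ boundedly into $H$. Write a
function $g$ as in (A2) in the form $g(y)=\psi((y-y_0)/h)$, with $\psi$ supported in
$[0,1]$. By scaling, and since $s+1/2\le r+2$,
$$
   \|g\|_H\ \le\ Ch^{-s}\|\psi\|_{W_2^{s+1/2}(\R)}
   \ \le\ Ch^{-s}\|\psi^{(r+2)}\|_\infty
   \ =\ Ch^{r+2-s}\|g^{(r+2)}\|_\infty .
$$
Condition (A3) holds because $(f(0),f(1))$ has a non-degenerate normal law.
\end{proof}

\end{document}
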